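# An elementary proof of Isono's theorem on ergodic perturbations of automorphisms of type III₁ factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isono proved that a state preserving automorphism of a type III₁ factor with separable predual and trivial bicentralizer has a state preserving ergodic inner perturbation if and only if all its nonzero powers are outer. We give a short proof directly from the definition of the bicentralizer. It uses averaging in Hilbert space, Baire's theorem and a fourth moment estimate.

## 1. Introduction

An automorphism $\theta$ of $M$ is *state preserving* if it preserves some faithful normal state. It is *ergodic* if its fixed point algebra $M^\theta$ is $\mathbb C$.

**Theorem** (Isono [Is25, Theorem A]). *Let $M$ be a type $\mathrm{III}_1$ factor with separable predual and trivial bicentralizer, and let $\theta\in\operatorname{Aut}(M)$ be state preserving. The following are equivalent.*

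1. *$\theta$ has infinite order in $\operatorname{Out}(M)$.*
2. *There is $u\in\mathcal U(M)$ such that $\operatorname{Ad}u\circ\theta$ is state preserving and ergodic.*

**Previous work.** Marrakchi and Vaes [MV24] proved the II₁ analogue using Popa's free independence theorem. Houdayer and Marrakchi [HM26] have since shown that the bicentralizer hypothesis always holds; we do not use this. Isono's proof of the theorem, the only one I know, consists of two separate arguments.

- Suppose no nonzero power of $\theta$ is modular up to an inner automorphism. He deduces from Marrakchi's work [Ma25] that $M\subset M\rtimes\mathbb Z$ has trivial relative bicentralizer. He then applies the free independence theorem of [HI15] in an iterated ultrapower to embed a free Bernoulli shift. A theorem of Popa, Shlyakhtenko and Vaes [PSV20] provides almost invariant projections for this shift, and a Baire argument concludes.
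- Otherwise, he reduces to a finite group action and finds the type of its fixed point algebra using the continuous core. He then applies the existence theorem for ergodic states of [MV24] and passes to a corner.

His first argument also gives a result on amenable groups, which we neither use nor reprove.

**What is new.** The proof below uses none of these results, and no ultrapowers, free products, crossed products or Rokhlin towers. Beyond basic modular theory, it needs only the classical fact that triviality of the bicentralizer does not depend on the state.

We choose the perturbation at a point where the space of fixed vectors varies continuously. There, almost invariant unitaries almost preserve that space. Random signs extend this property to commutators with elements that are bounded only in mean square. We test it on the explicit sums
$$b=n^{-1/2}\sum_{i=0}^{n-1}\theta^i(kzl),$$
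where $k,l$ are random unitaries that almost commute with the invariant state $\varphi$. The result is that every fixed unitary $x$ has $|\varphi(x)|=1$. Modular powers of $\theta$ never have to be identified.

**Sources of ideas.** The Baire space of pairs (unitary, state) is Isono's, following [MV24]. The closure of the coboundaries is used for tracial actions in [HM26, §4.3]. Lemma 1 is a twisted form of the convexity argument in [Ha87, §1]. The period, and the extraction of a root in Lemma 2, are modelled on [Co75]. The group property in Lemma 4 is modelled on the Connes spectrum. The fourth moment bound is the one behind the noncommutative Khintchine inequalities; see [HaMu07]. A related passage from Hilbert space estimates to bounded elements appears in [O26].

## 2. Conventions

Throughout, $M$ is as in the theorem. Let $H$ be its standard Hilbert space [Ha75], an $M$-bimodule via $a\eta b=aJb^*J\eta$. Faithful normal states $\varphi$ correspond to cyclic unit vectors $\xi$ in the positive cone. The modular operator satisfies $\Delta^{1/2}a\xi=\xi a$, and $\log\Delta$ has spectrum $\mathbb R$ because $M$ is of type III₁. A bounded sequence $c_\nu\in M$ tends strongly to $0$ if and only if $c_\nu\xi\to0$.

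An automorphism $\theta$ has a canonical implementing unitary $U$, which commutes with $J$. For $\operatorname{Ad}v$ it is $\eta\mapsto v\eta v^*$. Call $(\theta,\xi)$ a *system* if $\theta$ preserves $\varphi$, that is, if $U\xi=\xi$. In that case $U$ commutes with $\Delta$.

A sequence of unitaries $k_\nu\in M$ is *centralizing* if $\|[k_\nu,\xi]\|\to0$, or equivalently $\|k_\nu\varphi-\varphi k_\nu\|\to0$. These sequences form a group, stable under $\theta^{\pm1}$. The *bicentralizer* consists of the $a\in M$ such that $k_\nu ak_\nu^*\to a$ strongly for all centralizing sequences. If it is trivial for one faithful normal state, it is trivial for all [Ha87, §1]. This definition agrees with the ultrapower definition used by Isono [HI17, §3].

All random variables take finitely many values, and $\sim$ denotes equality in distribution. For a random vector put $\|\zeta\|_2=(\mathbb E\|\zeta\|^2)^{1/2}$. We usually omit the index $\nu$; limits and $o(1)$ refer to $\nu\to\infty$. A statement about a random sequence that involves no expectation is meant for every choice of values, so limits are uniform in the values. In particular this defines centralizing sequences of random unitaries.

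A random sequence $b$ is *admissible* if it is a fixed noncommutative polynomial in elements of $M$ and centralizing sequences. For such $b$,
$$c\text{ bounded and }c\to0\text{ strongly}\quad\Longrightarrow\quad cb\to0\text{ strongly}.\tag{1}$$
This is checked one factor at a time, using $\|ck\xi\|\le\|c\xi\|+\|c\|\,\|[k,\xi]\|$.

## 3. Averaging

Let $(\theta,\xi)$ be a system. For $j\in\mathbb Z$ put
$$K_j=\{\eta\in H:\ \theta^j(k)\,\eta\,k^*\to\eta\text{ for every centralizing sequence }k\}.$$
This is a closed subspace, with $UK_j=K_j$ and $JK_j=K_{-j}$. The *period* $m$ of the system is the least $j\ge1$ such that $K_j$ contains a nonzero $U$-fixed vector. If there is no such $j$, put $m=\infty$.

**Lemma 1.** *There is a centralizing sequence $k$ of random unitaries, with $k^*\sim k$, such that in the strong topology*
$$\mathbb E\,kak^*\to\varphi(a)\qquad(a\in M),\tag{2}$$
$$\mathbb E\,\theta^i(k)\,x\,\theta^j(k)^*\to\delta_{ij}\,\varphi(x)\qquad(x\in M^\theta,\ |i-j|<m).\tag{3}$$

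*Proof.* Let $p_j$ be the projection onto $K_j$. Consider the unitary representations $\rho_j(v)\eta=\theta^j(v)\eta v^*$ of $\mathcal U(M)$. Let $\rho$ be the direct sum of countably many copies of each, and let $K$ be the corresponding sum of the spaces $K_j$. Fix a vector $\zeta$ whose components in the copies of $\rho_j$ span a dense subspace of $H$, for every $j$. Let $\zeta_0$ be the element of least norm in
$$Q=\bigcap_{\delta>0}\overline{\operatorname{conv}}\,\{\rho(v)\zeta:\ \|[v,\xi]\|<\delta\},$$
a closed convex set containing $\zeta$.

If $k$ is centralizing, every weak cluster point of $\rho(k)\zeta_0$ lies in $Q$ and has norm at most $\|\zeta_0\|$. Hence $\rho(k)\zeta_0\to\zeta_0$ weakly, and therefore in norm. So $\zeta_0\in K$.

By the definition of $Q$, we have $\zeta_0=\lim\mathbb E\rho(k)\zeta$ for some random centralizing sequence $k$. Pairing with vectors of $K$ shows that $\zeta_0$ is the projection of $\zeta$ onto $K$. Thus $\mathbb E\rho_j(k)\to p_j$ strongly for every $j$. Replace $k$ by $l^*k$, where $l$ is an independent copy of $k$. This keeps the limits and gives $k^*\sim k$.

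Since $k^*\xi-\xi k^*\to0$, we obtain
$$\mathbb E\,\theta^j(k)ak^*\xi\to p_j(a\xi)\qquad(a\in M).$$
For $j=0$ the limit is $a_0\xi$, where $a_0\in M$ is a weak cluster point of $\mathbb E\,kak^*$. The relation $a_0\xi\in K_0$ says that $a_0$ is in the bicentralizer. So $a_0$ is a scalar, and pairing with $\xi\in K_0$ gives $a_0=\varphi(a)$. This proves (2).

If $x\in M^\theta$ and $0<|j|<m$, then $p_j(x\xi)$ is a $U$-fixed vector of $K_j$, hence zero. Applying powers of $\theta$ gives (3). ∎

## 4. Choosing the perturbation

For a system $(\theta,\xi)$, let $P$ be the projection onto the $U$-fixed vectors. Define a linear map $D:M\to H\oplus H$ by
$$Da=\big(a\xi-\xi a,\ \theta(a)\xi-\xi a\big).$$

**Lemma 2.** *After an inner perturbation, any state preserving automorphism is part of a system $(\theta,\xi)$ with the following properties.*

*(a) If the period $m$ is finite, then $\theta^m(k)-k\to0$ strongly for every centralizing sequence $k$.*

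*(b) If $v$ is a sequence of unitaries with $Dv\to0$, then $(1-P)(v\eta v^*)\to0$ for all $\eta\in PH$.*

*Proof.* Among all systems whose automorphism is an inner perturbation of the given one, take one of least period $m$. Call it $(\theta,\xi)$.

*Step 1: if $m<\infty$, we may assume $\xi\in K_m$.* Take a $U$-fixed unit vector $\eta\in K_m$. For $a\in M$ and centralizing $k$,
$$\langle\eta k^*ak,\eta\rangle=\langle\theta^m(k)\eta k^*a,\ \theta^m(k)\eta k^*\rangle\to\langle\eta a,\eta\rangle.$$
Averaging with (2) gives $\langle\eta a,\eta\rangle=\varphi(a)$. So $\xi a\mapsto\eta a$ extends to an isometry $w$ commuting with the right action. Thus $w\in M$, $\eta=w\xi$ and $\theta(w)=w$.

The same argument for $J\eta\in K_{-m}$ gives $\langle a\eta,\eta\rangle=\varphi(a)$, that is, $\varphi(w^*aw)=\varphi(a)$. Taking $a=ww^*$ shows that $w$ is unitary, so $w$ lies in the centralizer of $\varphi$.

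Choose a unitary $r\in W^*(w)$ with $r^m=w^*$. Then $\operatorname{Ad}r\circ\theta$ preserves $\varphi$, and its $m$-th power is $\operatorname{Ad}w^*\circ\theta^m$. Since $w^*\theta^m(k)w\xi k^*\to\xi$, replacing $\theta$ by $\operatorname{Ad}r\circ\theta$ gives $\xi\in K_m$.

*Step 2: a Polish space of systems satisfying (a).* The cyclic unit vectors in the positive cone form a $G_\delta$ subset $S$ of $H$. Give $\mathcal U(M)$ the strong topology. For $v\in\mathcal U(M)$, the homeomorphism
$$(u,\xi')\mapsto(v^*u\,\theta(v),\ v^*\xi'v)\tag{4}$$
of the Polish space $\mathcal U(M)\times S$ replaces $\theta_u:=\operatorname{Ad}u\circ\theta$ by $\operatorname{Ad}v^*\circ\theta_u\circ\operatorname{Ad}v$. Let $X$ be the closure of the orbit of $(1,\xi)$ under these maps. Every point of $X$ defines a system $(\theta_u,\xi')$.

If $m=\infty$, all these systems have infinite period by minimality. If $m<\infty$, the condition $\xi\in K_m$ says that for each $\varepsilon>0$ there is $\delta>0$ such that
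$$k\in\mathcal U(M),\ \|[k,\xi]\|<\delta\quad\Longrightarrow\quad\|\theta^m(k)\xi-\xi k\|\le\varepsilon .$$
This implication passes, with the same $\varepsilon$ and $\delta$, to conjugate systems and to their limits. So every system in $X$ has $\xi'\in K_m$. By minimality its period is exactly $m$, and (a) follows.

*Step 3: a point of continuity.* Let $U_u=uJuJU$ be the unitary implementing $\theta_u$, and $P_u$ the projection onto its fixed vectors. By the mean ergodic theorem,
$$P_u\eta=\lim_N\frac1N\sum_{j=0}^{N-1}U_u^j\eta$$
is a pointwise limit of continuous functions on $X$. By Baire's theorem, its points of continuity form a dense $G_\delta$ set. Letting $\eta$ run over a countable dense set, we find $(u,\xi')\in X$ at which $P_u$ is strongly continuous.

Consider the system $(\theta_u,\xi')$, and suppose $Dv\to0$ for it. Then $v^*\xi'v\to\xi'$ and $v^*\theta_u(v)\to1$ strongly, so the points (4) converge to $(u,\xi')$. By continuity, $v^*P_u(v\eta v^*)v\to P_u\eta$ for all $\eta$. This gives (b). ∎

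**In Sections 5 and 6, $(\theta,\xi)$ is a system as in Lemma 2, and $\theta$ has infinite order in $\operatorname{Out}(M)$.**

## 5. From unitaries to random elements

**Lemma 3.** *Let $\eta\in PH$ be a unit vector and $\varepsilon>0$. There is a constant $C$ such that*
$$\limsup\|(1-P)[b,\eta]\|_2\le C\limsup\|Db\|_2+5\varepsilon$$
*for every admissible sequence $b$ with $b^*\sim b$ and $\mathbb E\,b^*b\to1$ strongly.*

*Proof.* The quantity $\|(1-P)(v\eta v^*)\|$ is at most $1$ for every unitary $v$. By (b), it is at most $\varepsilon^2$ when $\|Dv\|$ is small. So there is $C$ such that
$$\|(1-P)(v\eta v^*)\|\le\varepsilon^2+C\|Dv\|\qquad(v\in\mathcal U(M)).$$

Take $v=e^{i\varepsilon Y}$ with $Y=Y^*\in M$. Left and right multiplications commute, so we may apply to them the scalar inequalities
$$|e^{i\varepsilon s}-e^{i\varepsilon t}|\le\varepsilon|s-t|,\qquad|e^{i\varepsilon(s-t)}-1-i\varepsilon(s-t)|\le\varepsilon^2(s^2+t^2).$$
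They give $\|Dv\|\le\varepsilon\|DY\|$ and $\|v\eta v^*-\eta-i\varepsilon[Y,\eta]\|\le\varepsilon^2(\|Y^2\eta\|+\|\eta Y^2\|)$. Substituting and dividing by $\varepsilon$, we get
$$\|(1-P)[Y,\eta]\|\le C\|DY\|+\varepsilon\big(1+\|Y^2\eta\|+\|Y^2J\eta\|\big).\tag{5}$$

Multiply each value of $b$ by the square root of its probability, and list the real and imaginary parts of these elements as $y_1,y_2,\dots$. Since $b^*\sim b$, the parallelogram law gives
$$h:=\sum_ry_r^2=\mathbb E\,b^*b,\qquad\sum_r\|Ty_r\|^2=\|Tb\|_2^2$$
for every linear map $T$ from $M$ to a Hilbert space.

Put $Y=\sum_r\pm y_r$, with independent fair signs. Then $\|TY\|_2=\|Tb\|_2$. For a unit vector $\zeta$, orthogonality of the products of signs gives
$$\|Y^2\zeta\|_2^2=\|h\zeta\|^2+\sum_{r<s}\|(y_ry_s+y_sy_r)\zeta\|^2\le\|h\zeta\|^2+2\sum_s\|h^{1/2}y_s\zeta\|^2 .$$
The last sum equals $\mathbb E\langle hb\zeta,b\zeta\rangle$. It tends to $1$, by (1) applied to $c=h-1$. So $\limsup\|Y^2\zeta\|_2\le\sqrt3$. Now take mean square norms in (5) and use $1+2\sqrt3<5$. ∎

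## 6. The test elements

**Lemma 4.** *Suppose $m<\infty$, and let $\delta>0$. There is $z=z^*\in M$ such that $z\xi$ is a unit vector orthogonal to $\ker(U^m-1)$, and*
$$\|[z,\xi]\|\le\delta,\qquad\|(U^m-1)z\xi\|\le\delta .$$

*Proof.* Let $G=\mathbb Z\times\mathbb R$ act on $M$ by $\gamma_{(j,t)}=\theta^{mj}\circ\sigma_t^\varphi$. Let $\Sigma\subset\mathbb T\times\mathbb R$ be the joint spectrum of $(U^m,\log\Delta)$. For $a\in M$, the spectral measure $\mu_a$ of $a\xi$ has Fourier transform $g\mapsto\varphi(a^*\gamma_g(a))$. The union of the supports of these measures is dense in $\Sigma$.

*The set $\Sigma$ is a closed subgroup.* It is symmetric because the antiunitary $J$ commutes with $U$ and $\Delta^{it}$. Take $k$ from Lemma 1. We have $(\Delta^{1/2}-1)k\xi\to0$, and $(U^m-1)k\xi\to0$ by (a). Hence $\gamma_g(k)-k\to0$ strongly for each $g$. By (2), for $a,c\in M$,
$$\mathbb E\,\varphi\big((akc)^*\gamma_g(akc)\big)\to\varphi(a^*\gamma_g(a))\,\varphi(c^*\gamma_g(c)).$$
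By Lévy's continuity theorem, $\mathbb E\mu_{akc}\to\mu_a*\mu_c$ weakly. So $\mu_a*\mu_c$ is supported in $\Sigma$, and $\Sigma$ is closed under the group operation.

*The group $\Sigma$ meets the symmetric open set*
$$W=\{(\lambda,s):\ 0<|\lambda-1|<\delta,\ e^{|s|/2}<1+\delta\}.$$
Indeed, $\Sigma$ projects onto the spectrum $\mathbb R$ of $\log\Delta$, so it is uncountable and hence not discrete. If it missed $W$, it would contain points $(1,s)$ with $s\ne0$ arbitrarily small, and hence all of $\{1\}\times\mathbb R$. Then $\Sigma=F\times\mathbb R$, where $F$ is a discrete, hence finite, subgroup of $\mathbb T$. So $\theta$ would have finite order, a contradiction.

Choose a real even $f\in C_c^\infty(W)$ that does not vanish identically on $\Sigma$. Its Fourier transform $\hat f$ is real and integrable on $G$. Since $f(U^m,\log\Delta)\ne0$, there is a self-adjoint $a\in M$ with
$$z=\int_G\hat f(g)\gamma_g(a)\,dg\neq0 .$$
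Then $z=z^*$, and $\mu_z$ is supported in $W$. Normalize $z$, and recall that $[z,\xi]=(1-\Delta^{1/2})z\xi$. ∎

**Lemma 5.** *For every $\delta>0$ there is an admissible sequence $b$, with $b^*\sim b$, such that*

*(i) $\mathbb E\,b^*xb\to\varphi(x)$ strongly for all $x\in M^\theta$;*

*(ii) $\limsup\|Db\|_2\le3\delta$;*

*(iii) $\|P(b\xi)\|_2\to0$.*

*Proof.* If $m=\infty$, take $z=1$ and $n\ge4/\delta^2$. If $m<\infty$, take $n=m$ and take $z$ from Lemma 4, with $\delta/\sqrt m$ in place of $\delta$. Let $k,l$ be independent copies of the sequence in Lemma 1, and put
$$a=kzl,\qquad b=n^{-1/2}\sum_{i=0}^{n-1}\theta^i(a).$$
Then $b$ is admissible, and $b^*\sim b$ because $(l^*,k^*)\sim(k,l)$.

For (i), consider $\mathbb E\,\theta^i(a)^*x\,\theta^j(a)$ with $0\le i,j<n$, and average over $k$ first. By (3) and (1), the middle factor $\mathbb E\,\theta^i(k)^*x\,\theta^j(k)$ may be replaced by $\delta_{ij}\varphi(x)$. What remains is $\delta_{ij}\varphi(x)\,\theta^i(\mathbb E\,l^*z^2l)$. This tends to $\delta_{ij}\varphi(x)$ by (2), since $\varphi(z^2)=1$. Summing over $i,j$ gives (i).

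Next, the Leibniz rule gives $\|[b,\xi]\|\le\sqrt n\,\|[z,\xi]\|+o(1)\le\delta+o(1)$. Also
$$(\theta(b)-b)\xi=n^{-1/2}(U^n-1)a\xi,\qquad P(b\xi)=\sqrt n\,P(a\xi).$$
So (ii) and (iii) follow once we know that
$$n^{-1/2}\|(U^n-1)a\xi\|\le\delta+o(1)\qquad\text{and}\qquad\|P(a\xi)\|_2\to0.\tag{6}$$

Suppose $m=\infty$. The first claim holds because $a$ is unitary. The sequence $a$ does not depend on $n$, and the proof of (i) works for every $n$. With $x=1$ it gives $\limsup\|P(a\xi)\|_2\le n^{-1/2}$ for every $n$, which is the second claim.

Suppose $m<\infty$. By (a), for each fixed $j$,
$$U^{mj}a\xi=k\,(U^{mj}z\xi)\,l+o(1).$$
The cases $j=0,1$ give the first claim. Moreover, for each $N$,
$$\|P(a\xi)\|\le\Big\|\frac1N\sum_{j=0}^{N-1}U^{mj}a\xi\Big\|=\Big\|\frac1N\sum_{j=0}^{N-1}U^{mj}z\xi\Big\|+o(1).$$
The last norm tends to $0$ as $N\to\infty$, because $z\xi\perp\ker(U^m-1)$. This proves (6). ∎

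## 7. Proof of the theorem

**1 ⇒ 2.** Perturb $\theta$ as in Lemma 2. It preserves the state $\varphi$ given by $\xi$, and still has infinite order in $\operatorname{Out}(M)$. We show that every unitary $x\in M^\theta$ is a scalar.

Put $\eta=x\xi\in PH$. Given $\varepsilon>0$, take $C$ from Lemma 3. Then, given $\delta>0$, take $b$ from Lemma 5.

By (i), $\|xb\xi\|_2\to1$. Since $x$ commutes with $P$, (iii) gives $\|P(xb\xi)\|_2\to0$. The vectors $[b,\eta]$ are bounded, so Cauchy–Schwarz, Lemma 3 and (ii) give
$$\limsup\big|\mathbb E\langle[b,\eta],xb\xi\rangle\big|\le\limsup\|(1-P)[b,\eta]\|_2\le3C\delta+5\varepsilon .$$

On the other hand,
$$\langle[b,\eta],xb\xi\rangle=\varphi(b^*x^*bx)-\varphi(b^*b)+\langle[b,\xi],b\xi\rangle .$$
By (i), $\mathbb E\varphi(b^*x^*bx)\to|\varphi(x)|^2$ and $\mathbb E\varphi(b^*b)\to1$. By (ii), the expectation of the last term has modulus at most $3\delta+o(1)$. Therefore
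$$1-|\varphi(x)|^2\le3(C+1)\delta+5\varepsilon .$$
Let $\delta\to0$, and then $\varepsilon\to0$. We get $\|(x-\varphi(x))\xi\|^2=1-|\varphi(x)|^2=0$, so $x$ is a scalar. Hence $M^\theta=\mathbb C$.

**2 ⇒ 1** (compare [MV24, Theorem 3.2]). We may assume that $\theta$ itself is ergodic. Suppose $\theta^n=\operatorname{Ad}w$ with $n\ge1$. Since $\theta$ commutes with $\theta^n$, we have $\theta(w)=\lambda w$ for a scalar $\lambda$. Since $\theta^n(w)=w$, we have $\lambda^n=1$. So $w^n$ is fixed, hence a scalar, and $\theta^{n^2}=\mathrm{id}$.

Thus $M$ is the sum of finitely many eigenspaces of $\theta$. If $a\ne0$ and $c$ lie in the same eigenspace, then $aa^*$ and $a^*c$ are scalars, and $(aa^*)c=a(a^*c)$ gives $c\in\mathbb Ca$. So $M$ is finite dimensional, a contradiction. ∎
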